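\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pk}{P_{\rm kin}}

\begin{document}

\title{Thermodynamic formalism for Lorentz gases at finite field and in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the topological pressure $P(\beta)$ of the random Lorentz gas with a driving field $\ep$ and an isokinetic thermostat, in every dimension $d\ge2$ and without expanding in the field. For uncorrelated collisions we obtain the pressure at all field strengths, from a single scalar equation if $d=3$, together with its weak and strong field limits. We then drop the assumption of uncorrelated collisions and treat the infinite mechanical system rigorously, taking the long time limit first. For Poisson distributed scatterers of radius $a$ and collision frequency $\nu$, and for $\beta>1$, the pressure tends to $-\min\{(\beta-1)(d-2)\ep/2,\nu\}$ as $a\ep\to0$. The first branch is due to trapping and, away from the transition, is exact at finite density. On the second branch, for $\beta<d/(d-1)$, kinetic theory gives the correct leading term of $P+\nu$, also for non-overlapping scatterers.
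\end{abstract}
\maketitle

\section{Introduction}

The random Lorentz gas is one of the few physical models for which the thermodynamic formalism~\cite{ruelle} leads to explicit formulas. Van Beijeren and Dorfman~\cite{vbd} found its topological pressure at zero field by treating successive collisions as independent. Under the same assumption M\"ulken and van Beijeren included a thermostatted field, in two dimensions and to second order in the field~\cite{mvb}. They later treated open boundaries in $d$ dimensions without a field~\cite{vbm}. The Lyapunov exponents are likewise known to second order in the field, for $d=2$ and $3$~\cite{vbdcpd,lvbd}.

These authors also pointed out a serious limitation. In an infinite system rare configurations of scatterers are expected to dominate the partition function at every $\beta\ne1$, so that the kinetic formulas fail. This has been worked out for lattice models~\cite{appert} and supported by estimates for the continuous gas at zero field~\cite{vbd}.

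Here we address both the restriction to weak fields and the neglect of correlations. Theorem~\ref{t1} solves the model of Ref.~\cite{mvb} for every field and dimension. Theorem~\ref{t2} concerns the mechanical system with all recollisions included. It rests on the fact that a trapped trajectory in a field must stretch at a rate of at least $(d-2)\ep/2$. For overlapping scatterers in a weak field this rate fixes the pressure exactly. For $d\ge3$ a strong field suppresses the traps, and the kinetic result becomes valid on a whole interval of $\beta$. A similar competition between trapping and drift is known for diffusion among absorbing obstacles~\cite{sznitman}.

Sections~\ref{s2} and~\ref{s3} define the pressure and the model, and Sec.~\ref{s4} treats the radius of curvature. The pressure is given in Sec.~\ref{s5} for uncorrelated collisions and in Sec.~\ref{s6} for the mechanical system. Sections~\ref{s7} and~\ref{s8} discuss consequences and open points. The appendices complete the proofs.

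\section{Thermodynamic formalism}\label{s2}

Let $\Lambda(t)$ be the factor by which an infinitesimal expanding wave front grows in area during a time $t$. The dynamical partition function and the topological pressure are
\be
Z(\beta,t)={\mathbb E}\,[\Lambda(t)^{1-\beta}],\qquad P(\beta)=\lim_{t\to\infty}t^{-1}\ln Z(\beta,t).
\ee
The mean is over the scatterers and a uniform initial direction. It corresponds to the phase space average in an infinitely large system. Every bound on $P$ below holds for both the upper and the lower limit, so the limit exists where the bounds coincide. The dynamical entropy $P-\beta P'$ gives the topological entropy $h_{\rm top}$ at $\beta=0$ and the Kolmogorov-Sinai entropy $h_{KS}$ at $\beta=1$.

We set the speed equal to one and write
\be
m=d-1,\qquad \gamma=\beta-1,\qquad \lambda=(d-2)\ep/2 .
\ee
Constants $C$ depend only on $d$ and on their subscripts, and may change from line to line.

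\section{Field driven Lorentz gas}\label{s3}

The particle reflects specularly from fixed spheres of radius $a$. Between collisions
\be
\dot q=u,\qquad \dot u=f\equiv\ep(e-cu),\qquad c=e\cdot u=\cos\theta, \label{eom}
\ee
where $e$ is the direction of the field and $\ep>0$. We put $x=e\cdot q$. The flow preserves the measure $\exp(m\ep x)\,\rd q\,\rd u$. As usual for billiards, singular trajectories form a null set and are discarded.

A free flight is planar and obeys $\dot\theta=-\ep\sin\theta$. If it starts at angle $\theta$ and lasts a time $\tau$, then
\be
\tan\frac{\theta_\tau}2=e^{-\ep\tau}\tan\frac\theta2,\qquad
e^{\ep(x_\tau-x_0)}=\frac{\sin\theta}{\sin\theta_\tau}=\cosh\ep\tau+c\sinh\ep\tau . \label{flight}
\ee
The displacement across the field is $\Delta/\ep$, where $\Delta=\theta-\theta_\tau<\pi$.

For $a\ep\le1/10$, {\em a flight meets a ball of radius $a$ in a single time interval}. To see this, project on the bisector of the initial and final directions: an arc of length $\tau$ has a chord of at least $\frac12\min(\tau,1/\ep)$. Two visits to the ball are therefore at most $4a$ apart in time. Between them the squared distance to the center is strictly convex, by Eq.~(\ref{eom}).

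We consider two distributions of the set $Y$ of centers. The {\em Poisson gas} has density $n$ and allows overlaps. The {\em hard-core gas} is a Gibbs state of non-overlapping spheres with activity $n$. In both, the starting point is conditioned to be uncovered. Let $\nu=na^mV_m$, with $V_m$ the volume of the unit ball in $m$ dimensions. By the {\em angular law} we mean a uniform azimuth and the density
\be
m\cos\phi\,\sin^{m-1}\phi,\qquad 0<\phi<\pi/2, \label{ang}
\ee
for the angle of incidence $\phi$. Averages with it are written $\langle\cdot\rangle_\phi$.

\begin{lemma}\label{rates}
Let $a\ep\le1/10$. Given the past trajectory, the rate of collisions with scatterers not hit before is at most $\nu$ times the angular law. If $q(t)$ is farther than $4a$ from all of the trajectory preceding the last collision, the rate is at least $\nu'$ times that law. Here $\nu'=\nu$ for the Poisson gas and $\nu'=\nu[1-nV_d(2a)^d]$ for the hard-core gas.
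\end{lemma}

{\em Proof.} We use the Georgii-Nguyen-Zessin identity~\cite{nz},
\[
{\mathbb E}\sum_{y\in Y}F(y,Y\setminus y)=n\int\rd y\;{\mathbb E}[F(y,Y)\chi(y,Y)].
\]
For the Poisson gas $\chi=1$. For hard cores $\chi$ indicates that $Y$ has no point within $2a$ of $y$. As in Gallavotti's argument~\cite{gal}, an extra sphere at $y$ has no effect until the first contact. There $y=q(t)+a\omega$ with $|\omega|=1$, and $\rd y=a^m(u\cdot\omega)\,\rd\omega\,\rd t$. The rate is thus $na^m(u\cdot\omega)_+\rd\omega$ times the conditional mean of $\chi$, unless the trajectory has already come within $a$ of $y$, in which case it is zero.

Under the distance condition this exception cannot occur, and no center already hit lies within $2a$ of $y$. The same identity bounds the conditional mean number of other centers within $2a$ of $y$ by $nV_d(2a)^d$. $\square$

\section{Radius of curvature}\label{s4}

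Write a deviation as $\delta q=\xi+\alpha u$ with $\xi\perp u$. Linearizing Eq.~(\ref{eom}) gives $\dot\alpha=f\cdot\xi$ and, in a parallel frame of $u^\perp$,
\be
\ddot\xi=-\ep c\,\dot\xi-(f\cdot\xi)f . \label{jac}
\ee
On a wave front $\dot\xi=K\xi$, where the symmetric matrix $K$ is the inverse of the radius of curvature tensor. Hence $\ln\Lambda=\int\tr K\,\rd t$. The matrix $U=K+\ep c$ obeys
\be
\dot U=-U^2+\ep cU+\ep^2(1-c^2)\Pi , \label{ric}
\ee
where $\Pi$ projects on the $d-2$ directions normal to the plane of the flight. We start the front with $U(0)=\ep$.

The flights are geodesics of the metric $e^{2\ep x}\rd q^2$~\cite{dm,woj}. In this metric the front has curvature $e^{-\ep x}U$, and a sphere with outward normal $\hat n$ has curvature $e^{-\ep x}(1/a+\ep\, e\cdot\hat n)$. The mirror formula therefore reads
\be
U^+=U^-+2(1/a+\ep\,e\cdot\hat n)\,\Theta . \label{coll}
\ee
The two tangent planes are identified by the reflection. The matrix $\Theta$ has one eigenvalue $1/\cos\phi$ and $d-2$ eigenvalues $\cos\phi$. For $a\ep<1$ both (\ref{ric}) and (\ref{coll}) preserve $U>0$, which is Wojtkowski's cone condition~\cite{woj}.

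With $\theta$ as the independent variable, Eq.~(\ref{jac}) becomes $\xi''+\xi=0$ in the plane of the flight and $\xi''=0$ normal to it. A flight starting with $U=U_0$ therefore multiplies $\Lambda$ by exactly $J\det(Q+U_0)$, where
\be
J(\theta,\tau)=B_\parallel B_\perp^{d-2},\qquad B_\parallel=\frac{\sin\Delta}{\ep\sin\theta},\qquad B_\perp=\frac{\Delta}{\ep\sin\theta}. \label{J}
\ee
The matrix $Q$ is diagonal, with entries $Q_\parallel=\ep\sin\theta_\tau/\sin\Delta$ and $Q_\perp=1/B_\perp-\ep c\ge Q_\parallel$. By Eq.~(\ref{flight}),
\be
B_\parallel=\frac{\tanh(\ep\tau/2)}{\ep}\Big[1+\frac1{\cosh\ep\tau+c\sinh\ep\tau}\Big],\qquad
B_\perp=\int_0^\tau\frac{\rd t}{\cosh\ep t+c\sinh\ep t}. \label{B}
\ee
In particular
\be
1-e^{-\ep\tau}\le\ep B_\parallel\le\ep B_\perp\le\frac\theta{\sin\theta},\qquad
J_\infty(\theta)\equiv\lim_{\tau\to\infty}J=\ep^{-m}\Big(\frac\theta{\sin\theta}\Big)^{d-2}. \label{Bb}
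\ee
It follows that $0\le Q\le2\ep+1/\tau$. Also $U(\tau)\le2\ep+1/\tau$, since this function is a supersolution of Eq.~(\ref{ric}). Put
\be
D(\phi)=(2/a)^m\cos^{d-3}\phi .
\ee
The factor $\Lambda_r$ gained in the flight after a collision then satisfies
\be
(1-a\ep)^mDJ\le\Lambda_r\le(1+4a\ep/\cos\phi)^mDJ . \label{two}
\ee
The lower bound always holds. The upper one holds if this flight and the preceding one each last at least $1/\ep$.

The next lemma holds for every arrangement of scatterers. Let $X(t)=\max_{t'\le t}x(t')$, and let $t_*$ be the time of the last collision up to $t$, or $0$ if there is none.

\begin{lemma}\label{cone}
In units with $\ep=1$, and for $a\le1/2$,
\begin{align}
&\tr U\ge\lambda(1+c),\quad\text{that is,}\quad\tr K\ge\lambda-\tfrac d2\,c, \label{L1}\\
&K(t)\ge-2\exp[X(t_*)-x(t)], \label{L2}\\
&\int_t^{t+\tau}\tr U\,\rd t'\ge\ln\det[1+(1-e^{-\tau})U(t)]. \label{L3}
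\end{align}
\end{lemma}

{\em Proof.} Put $h=(1+c)/2$, so that $1-c^2=4h(1-h)=2\dot h$. Let $G$ be the sum of the positive eigenvalues $g_1,\dots,g_j$ of $h-U$. We show that $G\le h$. This gives $\tr U\ge(m-1)h$, which is (\ref{L1}).

Initially $G=0$. During a flight $G$ is Lipschitz, and almost everywhere $\dot G=\tr\Pi'(\dot h-\dot U)$, where $\Pi'$ projects on the $j$ eigenvectors. Since $\tr\Pi'\Pi\ge j-1$, Eq.~(\ref{ric}) gives
\[
\dot G\le(4-j)h(1-h)-G+\sum_ig_i^2 .
\]
If $G>h$ then $j\ge1$, and so $\dot G-\dot h\le(G-h)(G+h-1)$. By Gronwall's inequality a flight preserves $G\le h$. At a collision $h$ changes by at most $\cos\phi$, while $U$ increases by at least $2\cos\phi$. Hence $G^+\le(G^--\cos\phi)_+\le h^+$.

For (\ref{L2}), let $W$ be the largest eigenvalue of $U^{-1}$. Equation~(\ref{ric}) implies
\be
\rd U^{-1}/\rd t\le1-cU^{-1}, \label{inv}
\ee
so $e^x(W-c)$ does not increase during a flight. At a collision $W^--W^+\ge2W^+W^-\cos\phi$, and $c$ changes by at most $2\cos\phi$. If $W^+-c^+>2$, then $W^\pm>1$, and therefore $W^+-c^+\le W^--c^-$. Initially $W-c\le2$. By induction $e^x(W-c)\le2e^{X(t_*)}$. Finally $K\ge1/W-c\ge2-W-c\ge c-W$.

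For (\ref{L3}), note that collisions decrease $U^{-1}$. Thus (\ref{inv}) gives $U^{-1}(t+t')\le e^{t'}U^{-1}(t)+e^{t'}-1$. Invert this, take the trace and integrate. $\square$

\section{Thermodynamic formalism for uncorrelated collisions}\label{s5}

In the kinetic model of Refs.~\cite{vbd,mvb} the flight times are independent and exponential with rate $\nu$, and the collisions follow the angular law. The stretching factor is the low density product $J(\theta_0,\tau_0)\prod_{r\ge1}D(\phi_r)J(\theta_r,\tau_r)$. As in those papers, the pressure $\Pk$ is identified with the abscissa of convergence of the Laplace transform ${\cal Z}(z)$ of the partition function.

Put $w=\nu+z$, and define operators on functions of the direction by
\be
(AF)(u)=\int_0^\infty\rd\tau\,e^{-w\tau}J(\theta,\tau)^{-\gamma}F(u_\tau),\qquad
(SF)(u)=\langle D^{-\gamma}F(u')\rangle_\phi,\qquad M=\nu SA .
\ee
Here $u'$ is the direction after the collision, so $|u-u'|=2\cos\phi$. Per unit solid angle the law (\ref{ang}) is proportional to $\cos^{3-d}\phi$. The kernel of $S$ is therefore symmetric and proportional to $|u-u'|^{-\beta(d-3)}$. With $\langle\cdot\rangle$ the uniform average over directions, summing over the number of collisions gives
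\be
{\cal Z}=\frac1{\nu s}\sum_{N\ge1}\langle M^N1\rangle,\qquad
s\equiv S1=\Big(\frac a2\Big)^{m\gamma}\frac m2\,{\rm B}\Big(\frac{m-\beta(d-3)}2,\frac m2\Big), \label{series}
\ee
where B is Euler's beta function. Two further quantities are needed:
\begin{align}
w_0&=[\nu s\,\Gamma(1+b)]^{1/(1+b)},\qquad b=-m\gamma,\\
p&=\big\langle[D(\phi)J_\infty(\pi-2\phi)]^{-\gamma}\big\rangle_\phi
=\Big(\frac{a\ep}2\Big)^{m\gamma}\Big\langle\Big[\cos^{d-3}\phi\,\Big(\frac{\pi-2\phi}{\sin2\phi}\Big)^{d-2}\Big]^{-\gamma}\Big\rangle_\phi . \label{p}
\end{align}
The zero field pressure of Ref.~\cite{vbd} is $w_0-\nu$.

\begin{theorem}\label{t1}
Let $d\ge2$, $\ep>0$ and $0<\beta<d/(d-1)$.

(a) For $w>0$ the operator $M$ has a simple leading eigenvalue $\mu(w)$. The equation $\mu(w)=1$ has exactly one root, which equals $\Pk+\nu$ and is analytic in $\beta$ and $\ep$. For $d=3$ the equation is
\be
\nu s\int_0^\infty\rd\tau\,e^{-(\Pk+\nu)\tau}\,\langle J(\theta,\tau)^{1-\beta}\rangle=1 . \label{scalar}
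\ee

(b) As $\ep/w_0\to0$, one has $\Pk=w_0-\nu+\kappa\,\ep^2/w_0+O(\ep^4/w_0^3)$, with
\be
\kappa=\frac{m(\beta-1)}{24d}\Big[(b+2)(4d-1-3b)+\frac{3m(b+1)\beta(1+\beta)(d-3)}{m-\beta(d-3)}\Big]. \label{kappa}
\ee

(c) As $\nu p/\ep\to0$, one has $\Pk=-\nu+\nu p\,[1+o(1)]$, uniformly for $\beta$ in compact sets.
\end{theorem}

The proof is in Appendix~\ref{aA}. For $\beta\ge d/(d-1)$ the kinetic model diverges because of short flights, as it does at zero field. At $\beta=0$ the kernel of $S$ is constant for every $d$. The series (\ref{series}) is then geometric, and Eq.~(\ref{scalar}) applies again.

\section{Thermodynamic formalism for the mechanical system}\label{s6}

We now return to the true dynamics and the exact stretching factor.

\begin{theorem}\label{t2}
Let $d\ge2$, and recall that $\gamma=\beta-1$ and $\lambda=(d-2)\ep/2$. There is a constant $C_0=C_0(d)$ such that the following holds for $C_0a\ep\le1/2$ and every $\nu>0$.

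(a) In the Poisson gas $P=+\infty$ for $\beta<1$, and for all $\beta>1$
\be
-\min\{\gamma\lambda,\nu\}\le P(\beta)\le-\min\big\{\gamma\lambda,\ \nu[1-(C_0a\ep)^\gamma]\big\}. \label{main1}
\ee

(b) Let $0<\eta<1$ and $1<\beta_1<d/(d-1)$. If $a\ep$ is below a threshold that depends only on $d$, $\eta$ and $\beta_1$, then for all $1<\beta\le\beta_1$ the Poisson gas satisfies
\be
\max\{-\gamma\lambda,\,-\nu+(1-\eta)\nu p\}\le P(\beta)\le\max\{-\gamma\lambda,\,-\nu+(1+\eta)\nu p\}. \label{main2}
\ee

(c) Part (b) also holds for the hard-core gas whenever $\gamma\lambda\ge\nu$. Moreover, for all $\beta>1$ the hard-core gas has $P\ge-\beta\lambda$, and $P=0$ if $d=2$.
\end{theorem}

The upper bounds are proved in Appendix~\ref{aB}. Lemma~\ref{rates} describes the particle while it moves into unexplored territory. At all other times Lemma~\ref{cone} bounds its weight, whatever the correlations are.

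The lower bounds are proved in Appendix~\ref{aC}. The trap that attains the rate $\lambda$ is a mirror of overlapping spheres placed across the field. The particle leaves it almost exactly against the field, turns around after a long time, and comes back. The mirror has enough facets to make the escape rate arbitrarily small.

\section{Dynamical properties}\label{s7}

Consider first the kinetic model. For $d=2$, Eq.~(\ref{kappa}) gives $\kappa=-(\beta-1)(\beta-12)/48$, which is the result of Ref.~\cite{mvb}. For $d=3$ it gives $\kappa=(\beta-1)(2-\beta)(5+6\beta)/18$. The second order term of the Kolmogorov-Sinai entropy is
\be
-\kappa'(1)\frac{\ep^2}\nu=-\frac{(d-1)(3d^2-4d+7)}{24d}\,\frac{\ep^2}\nu ,
\ee
which contains the coefficient $11/48$ of Ref.~\cite{vbdcpd}. For $d=3$, differentiating Eq.~(\ref{scalar}) gives, at any field,
\be
h_{KS}=2\nu\ln(2/a)+\nu^2\int_0^\infty\rd\tau\,e^{-\nu\tau}\langle\ln J\rangle .
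\ee

For $d=2$, Eq.~(\ref{B}) gives $\langle J\rangle=(2/\ep)\tanh(\ep\tau/2)$. The kinetic topological entropy at any field is therefore $h_{\rm top}=\ep\zeta-\nu$, where
\be
\psi\Big(\frac{\zeta+1}2\Big)-\psi\Big(\frac\zeta2\Big)-\frac1\zeta=\frac{a\ep^2}{2\pi\nu}
\ee
and $\psi$ is the digamma function. Expanding for large $\zeta$ reproduces the second order formula of Ref.~\cite{mvb}.

The small parameter of the weak field expansion is $\ep/w_0$. For $\beta>1$ the ratio $w_0/\nu\propto(a\nu)^{m\gamma/(1-m\gamma)}$ vanishes with the density. At any fixed $\ep/\nu$, a sufficiently dilute gas is thus in the strong field regime of Theorem~\ref{t1}(c).

Now consider the mechanical Poisson gas. If $\lambda\le\nu/2$, the two sides of (\ref{main1}) agree for $\gamma\lambda\le\nu/2$, because $1-2^{-\gamma}\ge\frac12\min(\gamma,1)$. Hence, exactly and at finite density,
\be
P(\beta)=-\tfrac12(d-2)(\beta-1)\,\ep\qquad\text{for}\quad1\le\beta\le1+\frac{\nu}{(d-2)\ep}.
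\ee
For $d\ge3$ the true pressure is thus linear in a weak field, whereas the kinetic correction is quadratic. Since $P\ge-\nu$, the pressure must leave this straight line at some finite $\beta$, where it is not analytic. As $a\ep\to0$ at fixed $\ep/\nu$, it tends to $-\min\{\gamma\lambda,\nu\}$, which has a kink at
\be
\beta_c=1+\frac{2\nu}{(d-2)\ep}.
\ee
For $d=2$ the pressure vanishes for all $\beta\ge1$, in both gases.

Finally, suppose that $\ep>2\nu(d-1)/(d-2)$, so that $\beta_c<d/(d-1)$. For $\beta_c\le\beta\le\beta_1$ we have $\nu p/\ep\le C\gamma(a\ep)^{m\gamma}$, which tends to zero uniformly with $a\ep$. Theorems~\ref{t1}(c) and~\ref{t2} then give, for both gases,
\be
\frac{P(\beta)+\nu}{\Pk(\beta)+\nu}\to1\qquad(a\ep\to0),
\ee
uniformly on this interval. Here the neglect of correlations is justified at infinite volume and infinite time.

\section{Conclusion}\label{s8}

We have obtained the kinetic pressure of the field driven Lorentz gas for every field and dimension, and compared it with the pressure of the infinite mechanical system. In the plane, trapping dominates at every $\beta>1$. In higher dimensions a strong field restores the kinetic result, in a regime that the weak field expansion does not reach.

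Some questions remain. On the kinetic branch we have matching asymptotic bounds, but have not shown that the long time limit exists at fixed $a\ep$. The exact trapped branch and the divergence for $\beta<1$ make use of overlaps. For hard cores in $d\ge3$ we have not determined the pressure below $\beta_c$. The entropies of Sec.~\ref{s7} are established for the kinetic model only.

\appendix

\section{Calculation of the leading eigenvalue}\label{aA}

{\em Part (a).} Choose $r$ with $(1-\beta)_+<1/r<1-\beta(d-3)_+/m$. For $\gamma\ge0$, Eq.~(\ref{Bb}) and $m\gamma<1$ show that $A1$ is bounded. For $\gamma<0$, Eq.~(\ref{Bb}) bounds it by a multiple of $|u+e|^{-m(1-\beta)}$. In both cases $A$ maps the continuous functions boundedly into $L^r$. The kernel of $S$ depends continuously on $u$ in the dual norm. By the Arzel\`a-Ascoli theorem $M$ is therefore compact on the continuous functions. It maps nonzero nonnegative functions to strictly positive ones.

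By the Krein-Rutman theorem~\cite{deim}, the spectral radius $\mu$ of such an operator is a simple eigenvalue with a strictly positive eigenfunction. Hence (\ref{series}) converges exactly when $\mu<1$. For any continuous $F>0$, positivity also gives
\be
\min(MF/F)\le\mu\le\max(MF/F). \label{cw}
\ee
The integrability conditions above are strict, so $M$, and with it $\mu$, is analytic in $w$ and $\beta$. The operator $-\partial_wM$ is strictly positive, so $\partial_w\mu<0$. Further, $\mu\to0$ as $w\to\infty$, and we show below that $\mu\to\infty$ as $w\to0$. This gives a unique analytic root. Analyticity in $\ep$ follows because $w\mu/(\nu p)$ depends on $w$, $\ep$, $a$ and $\nu$ only through $w/\ep$. For $d=3$ the kernel of $S$ is constant, so $\mu=\nu s\langle A1\rangle$, which is Eq.~(\ref{scalar}).

{\em Part (c).} Take $F=SJ_\infty^{-\gamma}$, so that $F(e)=p$. For $u\ne-e$ we have $u_\tau\to e$ and $J\to J_\infty$ as $\tau\to\infty$. By dominated convergence $wAF\to pJ_\infty^{-\gamma}$ in $L^r$ as $w\to0$. Thus $wMF/F\to\nu p$ uniformly in $u$, and locally uniformly in $\beta$. By (\ref{cw}), $w\mu/(\nu p)\to1$ as $w/\ep\to0$. Since $\mu$ is decreasing, the claim follows.

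{\em Part (b).} With $T=\ep\tau$, Eq.~(\ref{B}) gives
\[
\ln(J/\tau^m)=-\tfrac m2\,cT+\tfrac1{24}[(5d-1)c^2-4d]\,T^2+O(T^3).
\]
Put $y=\ep/w$. On polynomials $F(c)$,
\[
M=(w_0/w)^{1+b}\,(S/s)\,[1+(1+b)yA_1+(1+b)(2+b)y^2A_2+\cdots],
\]
where
\[
A_1F=(1-c^2)F'-\frac b2\,cF,\qquad A_21=\frac{b^2c^2}8+\frac b{24m}[(5d-1)c^2-4d].
\]
The remainders are uniform in $c$ for small $y$, because each $T$-derivative of $(J/\tau^m)^{-\gamma}F(\cos\theta_\tau)$ grows at most exponentially in $T$.

The operator $S/s$ is diagonal in spherical harmonics and has eigenvalue one only on constants. On the function $c$ its eigenvalue is the weighted mean of $-\cos2\phi$, namely $g=\beta(d-3)/[2m-\beta(d-3)]$, as in Ref.~\cite{vbm}. We can therefore solve the eigenvalue equation through third order with a polynomial $F=1+yF_1+y^2F_2+y^3F_3$. Odd orders of the eigenvalue vanish by the symmetry $(c,y)\to(-c,-y)$. Inserting this $F$ in (\ref{cw}) gives
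\[
\mu=(w_0/w)^{1+b}[1+(1+b)\kappa y^2+O(y^4)],
\]
with
\[
F_1=-\frac{b(1+b)}2\,\frac g{1-g}\,c,\qquad \kappa=\langle A_1F_1\rangle+(2+b)\langle A_21\rangle .
\]
From $\langle c^2\rangle=1/d$ we get $\langle A_1c\rangle=m(1+\beta)/(2d)$ and $\langle A_21\rangle=b(3b-4d+1)/(24d)$. These give Eq.~(\ref{kappa}). Solving $\mu=1$ completes the proof.

\section{Upper bounds on the dynamical partition function}\label{aB}

From now on $\ep=1$. In this appendix $\gamma>0$. We cut the trajectory at records of $x$, in the spirit of the renewal times of random walks in random media~\cite{sz}.

Fix $L\ge3$. Call a time $t\ge L$ {\em aligned} if there is no collision in $(t-L,t)$ and $x=X$ throughout that interval. A {\em cycle} starts at an aligned time. It consists of a {\em wait} of duration $\tau$, ending with a collision at a time $\sigma$, followed by an {\em excursion} up to the first aligned time $\sigma'>\sigma$.

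{\em The wait.} At a time $t'$ into the wait, Eq.~(\ref{flight}) gives $c\ge\tanh(L+t')$ and $x-X(t_*)\ge\ln\cosh(L+t')>2$. The collision at $\sigma$ is thus with a new scatterer. By Lemma~\ref{rates}, its time and normal have conditional density at most $\nu e^{-\nu'\tau}$ times the angular law. By (\ref{L2}), the wait multiplies $\Lambda$ by at least $\exp(-4me^{-L})$.

{\em The excursion.} Put $E=\tr U-\lambda(1+c)$, which is nonnegative by (\ref{L1}). For $\sigma\le t\le\sigma'$ define $R(t)=e^{-\lambda(t-\sigma)}\Lambda(t)/\Lambda(\sigma)$. Then
\[
\ln R(t)=\int_\sigma^tE\,\rd t'-\frac d2\,[x(t)-x(\sigma)].
\]
After any collision $U$ has an eigenvalue of at least $1/a$. By (\ref{L3}), a unit time interval that begins with a collision contributes at least $\ln(1/a)-C$ to $\int E$. Take $a$ so small that this exceeds $d(L+2)$.

Let $k$ be the integer part of $[x(t)-x(\sigma)]/(L+2)$. For $1\le j<k$, consider the first passages through the level $x(\sigma)+j(L+2)$ and through the level $L+1$ beyond it. A collision must occur between them, since otherwise there would be an aligned time before $t$. The unit intervals that follow these $k-1$ collisions are disjoint and lie in $[\sigma+1,t]$. Therefore
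\[
\frac d2\,[x(t)-x(\sigma)]\le d(L+2)+\frac12\int_{\sigma+1}^tE\,\rd t' ,
\]
with the integral read as zero for $t<\sigma+1$.

Put $\rho=a^{1/(4m)}$, and let $\phi$ be the angle of incidence at $\sigma$. We obtain
\begin{align}
R(t)&\ge1/C_L, \label{R1}\\
R(\sigma')&\ge\max\{D(\phi),1/a\}/C_L, \label{R2}\\
R(\sigma')&\ge D(\phi)\,a^{-1/4}/C_L\quad\text{if there is a collision in }[\sigma+\rho,\sigma'). \label{R3}
\end{align}
For (\ref{R2}) apply (\ref{L3}) on $[\sigma,\sigma+1]$. For (\ref{R3}) apply it on $[\sigma,\sigma+\rho]$, which gives a factor $D\rho^m/C$. The unused half of $\int_{\sigma+\rho}^{\sigma'}E$ then gives a factor $a^{-1/2}/C$. The bound (\ref{R1}) also holds from time zero up to the first aligned time.

{\em Summation over cycles.} Let $z\ge-\gamma\lambda$ and $w'=\nu'+z>0$. Give an interval $[t_1,t_2]$ the weight
\[
e^{-z(t_2-t_1)}[\Lambda(t_2)/\Lambda(t_1)]^{-\gamma}.
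\]
The weight of $[\sigma,t]$ within an excursion is at most $R(t)^{-\gamma}$. By (\ref{R1}) the initial stretch has bounded weight, and a cycle still unfinished at a given time has conditional mean weight at most $C_L^\gamma(1+\nu/w')$. Let $\Omega$ be the supremum, over all pasts, of the conditional mean weight of a cycle, counting zero for a cycle that never ends. Successive conditioning bounds $e^{-zt}Z(\beta,t)$ by a constant times $\sum_{k\ge0}\Omega^k$. Hence $\Omega<1$ implies $P\le z$.

{\em Part (a).} Take $L=3$. By (\ref{R2}), $\Omega\le(Ca)^\gamma\nu/(\nu+z)$. With $C_0\ge2C$ and $z$ equal to the right side of (\ref{main1}), this is below one. For hard cores and $d=2$ take $z=0$. No information on the waiting time is then needed, and $\Omega\le(Ca)^\gamma<1$ gives $P\le0$.

{\em Parts (b) and (c).} Both $s/a^{m\gamma}$ and $p/a^{m\gamma}$ are smooth positive functions of $\gamma\in[0,1/m]$, independent of $a$ and equal to one at $\gamma=0$. They therefore lie between $C^{-\gamma}$ and $C^\gamma$. So (\ref{R2}) gives
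\be
\Omega\le C_L^\gamma\,\nu p/w' . \label{crude}
\ee
Let $z$ be the right side of (\ref{main2}). For hard cores we have $\nu\le\gamma\lambda<1/2$. Then $\nu-\nu'=C\nu^2a\le\eta\nu p/2$ for small $a$, because $m(\beta_1-1)<1$. In both gases, therefore,
\be
w'\ge(1+\eta/2)\,\nu p. \label{wp}
\ee
With $L=3$, Eq.~(\ref{crude}) now gives $\Omega<1$ for $\gamma$ below some $\gamma_0(d,\eta)>0$. If $\gamma\ge\gamma_0$ and $\nu\ge1$, then $w'\ge\nu/2$, and (\ref{crude}) suffices because $p\to0$ with $a$.

There remains the case $\gamma\ge\gamma_0$, $\nu\le1$. Choose $L$ large, then $\delta$ small, then $L'$ large, and finally $a$ small. Four kinds of cycles contribute arbitrarily little to $\Omega$:
\begin{itemize}
\item Those with $\phi\notin[\delta,\pi/2-\delta]$ contribute at most $C_L\delta$, by (\ref{R2}) and (\ref{wp}).
\item Those with $\tau<L'$ contribute at most $C_LL'p$.
\item Those with a collision in $(\sigma,\sigma+\rho)$ contribute at most $C_L\rho$. Such a collision must be with a new scatterer, so its probability is at most $\nu\rho$.
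\item Those with a collision in $[\sigma+\rho,\sigma')$ contribute at most $C_La^{\gamma_0/4}$, by (\ref{R3}).
\end{itemize}

In all other cycles the excursion is a single flight. Its initial angle is $\theta=\pi-2\phi+O(e^{-L'})$, which lies in $[\delta,\pi-\delta]$. Its duration $T$ is determined by $\theta$ and is at most some $T_0(L,\delta)$.

Take the line through $q(\sigma)$ along $e$ as an axis. For large $L'$, the part of the earlier trajectory within distance $T_0+1$ of $q(\sigma)$ lies in an arbitrarily thin cone around this axis, with apex $q(\sigma)$. At time $\sigma+t'$ the particle is within $t'$ of the apex. By (\ref{Bb}) it is at least $(1-e^{-t'})\sin\delta$ from the axis. Since $\rho\gg a$, the distance condition of Lemma~\ref{rates} holds for $\rho\le t'\le T$. The flight is thus uninterrupted with probability at most $e^{-\nu'(T-\rho)}$. Multiplied by $e^{-zT}$, this is at most $e^\rho$.

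During the last $L$ units of this flight, $c\ge0$ and $x\ge x(\sigma)$. By (\ref{flight}), $\theta_T\le2e^{-L}\theta$ and $\sin\theta_T\le\sin\theta/\cosh L$. Hence $J(\theta,T)\ge(1-Ce^{-L})J_\infty(\theta)$. By (\ref{two}) and (\ref{p}), these cycles contribute at most $(1+\eta/4)\nu p/w'$. With (\ref{wp}) this gives $\Omega<1$.

\section{Lower bounds on the dynamical partition function}\label{aC}

{\em The kinetic branch.} Let $\gamma>0$ and restrict the initial angle to $\theta\le\pi/2$. With probability at least $e^{-\nu t}$ there is no collision, and then $\Lambda(t)\le C$ for $t\ge1$. Thus $P\ge-\nu$.

For (\ref{main2}), keep the trajectories with $N$ collisions, all flights longer than $L'$, and all $\phi\in[\delta,\pi/2-\delta]$. If $L'$ is large, each flight ends at an angle below $\delta$, so the next one starts in $[\delta,\pi-\delta]$. Each flight retreats by at most $\ln(1/\sin\delta)$ and advances by at least $L'-C_\delta$. No recollision is therefore possible, and the lower rate in Lemma~\ref{rates} applies at each collision. These trajectories have density at least $\nu'^Ne^{-\nu t}$ times the angular laws.

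Take $\delta$ small, then $L'$ large, then $a$ small. By (\ref{two}) and the convergence $J\to J_\infty$, each collision with its following flight contributes at least $\nu p'$, where $p'=(1-\eta/2)p$. Hence
\[
Z(\beta,t)\ge C^{-1}e^{-\nu t}\,\frac{(\nu p')^N[t-(N+1)L']^N}{N!}.
\]
For $\nu p'L'<1$, the choice $N=\lfloor\nu p't\rfloor$ gives
\[
P\ge-\nu+\nu p'[1+\ln(1-\nu p'L')].
\]
This bound is needed only if $-\nu+(1-\eta)\nu p>-\gamma\lambda$. Since $p\le1$, we then have $\eta\nu\le\gamma\lambda$, and so
\[
\nu p\le C\gamma a^{m\gamma}/\eta\le C/[\eta\ln(1/a)].
\]
Thus $P\ge-\nu+(1-\eta)\nu p$ for small $a$, uniformly in $\nu$ and $\beta$.

{\em The trapped branch.} Let $\gamma>0$, fix $a\le1/50$, and let $\delta$ be small. Write points as $(x,y)$ with $y\in{\mathbb R}^m$, and shift coordinates so that the particle starts at $(-\delta^2,0)$. Let ${\cal G}=\delta{\mathbb Z}^m\cap[-5,5]^m$. Require one center within $\delta^3$ of $(a,\ell)$ for each $\ell\in{\cal G}$, and no other center within $1/\delta$ of the origin. In the Poisson gas this event has a positive probability, independent of $t$.

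An {\em itinerary} is a sequence $\ell_0=0,\ell_1,\dots,\ell_N$ in ${\cal G}$ with
\[
2\delta\le\pi-|\ell_{r+1}-\ell_r|\le3\delta .
\]
Each point has at least $\delta^{2-d}/C$ successors. Indeed, choose the last $m-1$ coordinates within distance one of their old values, and move the first coordinate in the direction of zero. Its admissible values fill an interval of length at least $\delta$.

We claim that every itinerary is realized. More precisely, for any $y$ with $|y-\ell_N|<\delta/4$ there is a trajectory that hits the spheres $\ell_1,\dots,\ell_{N-1}$ in turn and then arrives at $(-\delta^2,y)$ with $c>0$.

Choose trial normals $\hat n_r$ in the cap $|\hat n+e|\le10\delta$. The corresponding points on the spheres have $|x|\le2\delta^2$ and lie within $\delta/4$ of $\ell_r$ transversally. By (\ref{flight}), consecutive points $(x_r,y_r)$ are joined by a flight with initial angle $\pi-\alpha$ and final angle $\alpha'$, where
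\[
\alpha+\alpha'=\pi-|y_{r+1}-y_r|\in[\tfrac32\delta,\tfrac72\delta],\qquad
\frac{\sin\alpha}{\sin\alpha'}=e^{x_{r+1}-x_r}=1+O(\delta^2).
\]
These equations have a unique positive solution, continuous in the normals. At each sphere the outgoing direction $u_r^+$ and the reversed incoming direction $-u_r^-$ lie within $\frac72\delta$ of $-e$. So the map $\hat n_r\mapsto(u_r^+-u_r^-)/|u_r^+-u_r^-|$ sends the product of the caps into itself. By Brouwer's theorem it has a fixed point, at which all reflections are specular.

No other sphere is in the way. All spheres of the mirror lie in $x\ge-\delta^3$. A flight enters this region only within $O(\delta^2)$ of its collision points, and there $x\le2\delta^2$. The other centers are at least $\delta/2$ away transversally. At that distance their spheres lie in $x\ge\delta^2/(8a)-\delta^3>2\delta^2$. This proves the claim.

Each of these flights lasts $2\ln(1/\delta)+O(1)$, and Eq.~(\ref{J}) gives $J\le C\delta^{2-d}$. By (\ref{two}) the total stretching factor is at most $H^N$, with $H=C_a\delta^{2-d}$. The same bound holds for the front emitted by a point source. The map from the initial direction to the end point $y$ therefore has Jacobian at most $2H^N$. Its image contains a ball of radius $\delta/4$, so each itinerary is followed by a set of directions of measure at least $\delta^mH^{-N}/C$. Different itineraries give disjoint sets.

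Given $t$, choose $N=\lceil t/[2\ln(1/\delta)-C]\rceil$, so that all these trajectories last beyond $t$. Since $x$ stays bounded, (\ref{L1}) gives $\Lambda(t)\le C_\delta H^N$. Thus
\[
Z(\beta,t)\ge{\rm const}\cdot(\delta^{2-d}/C)^NH^{-\beta N},\qquad
P\ge-\frac{\gamma(d-2)\ln(1/\delta)+C_{a,\beta}}{2\ln(1/\delta)-C}.
\]
Letting $\delta\to0$ gives $P\ge-\gamma\lambda$.

For hard cores keep only the spheres at $\ell_0$ and $\ell_1$, and the itinerary that alternates between them. The counting factor is then absent, and the same argument gives $P\ge-\beta\lambda$.

{\em The case $\beta<1$.} Place $d+1$ overlapping spheres tangent to the faces of a regular simplex of inradius $\delta\ll a$ around the starting point. They enclose a cavity of diameter $O(\delta)$, and so do all nearby configurations. Inside it every flight lasts $O(\delta)$. By (\ref{ric}) and (\ref{coll}), $v=\tr U$ obeys $\dot v\ge-v^2-v$ and jumps by at least $2$ at each collision. Given $v_0$, choose $\delta$ so small that $\min(v,v_0)$ drops by at most one in any flight. After a bounded time $v\ge v_0-1$ for good. Since $x$ is bounded, $P\ge(1-\beta)(v_0-1)$. As $v_0$ is arbitrary, $P=+\infty$. This completes the proof of Theorem~\ref{t2}.

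\end{document}
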